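\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ov}{\overline}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Special configurations of zeros]{Special configurations of zeros in the projectivized Hodge bundle}
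\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\geq 1$ and every partition $(a_1,\dots,a_n)$ of $g\geq 3$ for which the condition is nontrivial, we compute the class of the divisor of $k$-differentials having zeros $z_1,\dots,z_n$ with $h^0(\sum a_jz_j)\geq 2$. The partition $(g)$ gives the differentials vanishing at a Weierstrass point. For other partitions new boundary terms appear, some of them governed by integer zeros of Krawtchouk polynomials. We also treat Brill--Noether conditions at any number of zeros, and show that in genus two the stratum with a double zero is not extremal for any $k\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ov{\calH}^k_g$ be the $k$-th Hodge bundle over $\ov{\M}_g$, with fiber $H^0(C,kK_C)$ over a stable curve $C$, and let $\P\ov{\calH}^k_g$ be its bundle of lines. A general point $(C,\xi)$ consists of a smooth curve and a $k$-differential with $N:=k(2g-2)$ simple zeros. Such points form the principal stratum. The rational Picard group is generated by $\eta:=c_1(\mathcal{O}(-1))$ and the pullbacks of $\lambda,\delta_0,\dots,\delta_{\lfloor g/2\rfloor}$. We put $\kappa:=12\lambda-\sum_{i\geq0}\delta_i$.

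Conditions on the zeros of $\xi$ are a natural source of effective divisors. The first example is the closure $P$ of the stratum with one double zero. By \cite{KZ,KSZ}, for $(g,k)\neq(2,2)$,
\begin{equation}\label{eq:P}
[P]=k(k+1)\kappa-(2k+1)(2g-2)\eta-\begin{cases}\sum_{i\geq1}\delta_i&\text{if }k=1,\\ 0&\text{if }k\geq2.\end{cases}
\end{equation}
Gheorghita \cite{Gh} found the class of the divisor of abelian differentials vanishing at a Weierstrass point. Gheorghita and Tarasca \cite{GT} extended this to all $k$ and to all divisorial Brill--Noether conditions at one point; see \cite{vdGK} for another approach and for applications to modular forms.

In those results the condition is imposed on a single zero. Here we impose it on any number of zeros at once. The several-point version of the Weierstrass condition $h^0(gz)\geq2$ is Logan's condition \cite{Lo}
\[
h^0(C,a_1z_1+\dots+a_nz_n)\geq 2,\qquad \ba=(a_1,\dots,a_n)\text{ a partition of }g.
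\]
Pad $\ba$ with zeros to length $N$, and let $\calR$ be the set of its distinct rearrangements. Locally on the principal stratum, number the zeros $z_1,\dots,z_N$. For $\bb\in\calR$ put $B=\sum b_jz_j$ and
\[
\Theta_\bb:=\det\big(H^0(K_C)\longrightarrow H^0(K_C|_B)\big).
\]
We define $D_\ba\subset\P\ov{\calH}^k_g$ to be the closure of the divisor of $\prod_{\bb\in\calR}\Theta_\bb$. We always exclude the case $k=1$, $\ba=(1^g)$, in which every differential satisfies the condition.

Our formula uses numbers $m_i(\bb)$, for $1\leq i\leq\lfloor g/2\rfloor$, defined as follows. If $k=1$, write $\bb=(\bb',\alpha,\beta,\bb'')$ with $\bb'$ of length $2i-2$. If $k\geq2$, write $\bb=(\bb',\bb'')$ with $\bb'$ of length $k(2i-1)$, and put $\alpha=\beta=0$. Let $|\bb'|$ and $|\bb''|$ be the sums of the entries, and set
\[
u:=i-|\bb'|,\qquad v:=g-i-|\bb''|,\qquad T(x):=\binom{|x|+1}{2},\qquad
m_i(\bb):=\frac{T(u)+T(v)+\varepsilon}{2}.
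\]
Here $\varepsilon=0$ except in the following mutually exclusive cases.
\begin{enumerate}
\item[(a)] If $k=1$, $u,v\geq1$, and the coefficient of $w^u$ in $(w-1)^\alpha(w+1)^\beta$ is zero, then $\varepsilon=1$.
\item[(b)] If $k=1$, $u\leq0$, and all entries of $\bb'$ are at most $1$, then
\[
\varepsilon=\begin{cases}
v-u+2&\text{if }\alpha,\beta\leq1,\\
3-u&\text{if }\alpha=\beta\geq2\text{ and }u\text{ is odd},\\
2-u&\text{otherwise.}
\end{cases}
\]
The same rule applies with $(\bb',u)$ and $(\bb'',v)$ exchanged.
\item[(c)] If $k\geq2$, $i=1$, and the entries of $\bb'$ are equal and positive, then $\varepsilon=2$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $g\geq3$ and $k\geq1$, and let $\ba$ be a partition of $g$ into $n$ parts, with $\ba\neq(1^g)$ if $k=1$. Let $c=\sum_{j<l}a_ja_l$, increased by $g-1$ if $k=1$ and $\ba=(2,1^{g-2})$. Then in $\Pic(\P\ov{\calH}^k_g)\otimes\Q$,
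\begin{align*}
[D_\ba]={}&|\calR|\left(-\lambda+\frac1N\sum_{j=1}^n\binom{a_j+1}{2}\big(k\kappa-(2g-2)\eta\big)-\frac{c}{N(N-1)}[P]\right)\\
&-\sum_{i=1}^{\lfloor g/2\rfloor}\Big(\sum_{\bb\in\calR}m_i(\bb)\Big)\delta_i .
\end{align*}
If $g\geq5$, and either $k\geq2$ or $2n<g$, then $D_\ba$ is reduced and irreducible.
\end{theorem}

For $\ba=(g)$ we recover \cite[Theorem 1.1]{Gh} and \cite[Theorem 1]{GT}. In that case one can simply pull back the Weierstrass divisor from $\ov{\M}_{g,1}$ and push it forward. For general $\ba$ this gives the wrong answer, because the closure of Logan's divisor contains whole boundary components of the stratum. The numbers $T(u)$ and $T(v)$ are Logan's boundary coefficients, and $\varepsilon$ measures the excess. The coefficient in (a) is, up to sign, a value of a Krawtchouk polynomial, so the class depends on the arithmetic of $\ba$. For example, if $k=1$, $g\geq4$ and $\ba=(a_1,a_2)$, the coefficient of $\delta_2$ is corrected exactly when $(a_1-a_2)^2=g$.

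We prove Theorem \ref{thm:main} by finding the exact order of each $\Theta_\bb$ along the boundary. Twisting the dualizing sheaf by components of the special fiber for this purpose goes back to Cukierman \cite{Cu}. The polynomial in (a) arises from an observation in \cite{Gh}: the two zeros that approach a separating node do so in harmonic position.

For Brill--Noether conditions there is no excess. A \emph{flag curve} in $\ov{\M}_{g,N}$ is a tree of rational curves carrying all the marked points, with $g$ irreducible tails of arithmetic genus one attached. Given an effective divisor $E\subset\ov{\M}_{g,N}$, pull it back to the principal stratum using each of the $N!$ numberings of the zeros, and let $D_E$ be the closure of the sum. Write
\[
[E]=e\lambda+\sum_{j=1}^Ne_j\psi_j-e_0\delta_0-\sum e_{i;S}\,\delta_{i;S},
\]
with the usual convention $e_{i;S}=e_{g-i;S^c}$. Let $\bar e_{i,m}$ be the mean of $e_{i;S}$ over all $S$ of size $m$.

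\begin{theorem}\label{thm:BN}
Let $g\geq3$ and suppose that $E$ contains no flag curve. This holds for the closure of any divisorial component of the locus of pointed curves having a $\mathfrak g^r_d$ with prescribed ramification at the marked points and adjusted Brill--Noether number $-1$. Then
\[
\frac{[D_E]}{N!}=e\lambda+\frac1N\sum_{j=1}^Ne_j\big(k\kappa-(2g-2)\eta+[P]\big)-\frac{\bar e_{0,2}}{2}[P]-e_0\delta_0-\sum_{i=1}^{\lfloor g/2\rfloor}\bar e_i\,\delta_i,
\]
where $\bar e_i=\frac12(\bar e_{i,2i-2}+\bar e_{i,2i})$ if $k=1$, and $\bar e_i=\bar e_{i,k(2i-1)}$ if $k\geq2$.
\end{theorem}

The case of ramification at one point is \cite[Corollary 1]{GT}.

We end with a result on extremality. For $k\leq2$, Teichm\"uller curves were used to prove the extremality of $P$ in \cite{Gh}; see \cite{Ch} for an extension to divisors in other strata. They were also used in \cite{GT} to show that, for $k\leq2$, the incidence divisor $\calZ=\{(C,\xi,z):\xi(z)=0\}$ is rigid and extremal in the universal curve over $\P\ov{\calH}^k_g$. Gheorghita and Tarasca ask whether this persists for $k\geq3$. In genus two it does not.

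\begin{theorem}\label{thm:big}
Let $g=2$ and $k\geq3$. Then $P$ is big, and hence not extremal in the pseudoeffective cone. The divisor $\calZ$ is neither rigid nor extremal.
\end{theorem}

We do not decide the extremality of $P$ or $\calZ$ when both $g$ and $k$ are at least $3$.

\section{Preliminaries}

We work with moduli stacks over $\C$. Put $X=\P\ov{\calH}^k_g$, with boundary divisors $\Delta_i$. Let $\pi$ be the universal curve over $X$ and $\omega$ its relative dualizing sheaf, so that $[\calZ]=k\omega-\eta$. Until Section 5 we assume $g\geq3$.

The map $\calZ\to X$ is finite and flat of degree $N$ over an open set $X^\circ$ whose complement has codimension at least two. Over $\M_g$, its branch locus contains no fiber of $X$ and meets the general fiber in the dual hypersurface of the $k$-canonical curve. This locus is therefore irreducible, with closure $P$. So the complement of the principal stratum is $P\cup\bigcup_i\Delta_i$.

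Let $\rho\colon Y\to X^\circ$ be the normalization of $X^\circ$ in the degree $N!$ cover of the principal stratum that numbers the zeros. The zeros extend to maps $z_j\colon Y\to\calZ$. The classes $\omega_j:=z_j^*\omega$ satisfy
\begin{equation}\label{eq:push}
\frac1{N!}\rho_*\omega_j=\frac1N\pi_*\big(\omega\cdot[\calZ]\big)=\frac1N\big(k\kappa-(2g-2)\eta\big).
\end{equation}

We will use three standard facts.
\begin{itemize}
\item On an integral curve, vanishing to order $m$ at a general point imposes $\min(m,\dim V)$ conditions on a given space $V$ of sections of a line bundle. In particular, $h^0(K-B)=\max(g-\deg B,0)$ if $B$ is effective and supported on general points.
\item For a base point free birational linear system of dimension $d$, monodromy permutes the points of a general member arbitrarily, and any $d$ of them determine that member \cite[III.1]{ACGH}. By a dimension count, any $d$ of them are general points of the curve. We refer to this as \emph{uniform position}.
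\item A zero $w^mdw$ of an abelian differential can be \emph{broken up}, that is, replaced by $\prod_j(w-w_j)\,dw$ for any small $w_1,\dots,w_m$ with sum zero \cite{KoZo}. Starting from a zero of order $2g-2$, we see that the monodromy of a connected stratum of holomorphic abelian differentials permutes zeros of equal order arbitrarily.
\end{itemize}

\begin{lemma}\label{lem:general}
Let $(C,\xi)$ be a general point of $X$, of $\Delta_0$, or of $P$. Let $Z$ be the divisor of $\xi$, and let $B$ be an effective divisor supported on $Z$. Then $h^0(K-B)=\max(g-\deg B,0)$, unless $k=1$, $B\leq Z$ and $\deg B\geq g$. In that case $H^0(K-B)=\C\xi$.
\end{lemma}

\begin{proof}
For $k\geq2$ it suffices to show that any $g$ distinct zeros are general points. On $X$ and $\Delta_0$ this is uniform position for $|kK|$. On $P$ the double zero $p$ is a general point, and we apply uniform position to $|kK-2p|$, which has dimension at least $3g-6\geq g$. This system is very ample unless $(g,k)=(3,2)$. There it has the form $|K+p'+p''|$, which is base point free and birational.

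For $k=1$ it suffices to show that any $g-2$ distinct zeros are general points, and that any $g-1$ distinct zeros cut $H^0(K)$ down to $\C\xi$. On $X$ and $\Delta_0$ this is again uniform position.

On $P$, the simple zeros together cut $H^0(K)$ down to $\C\xi$, because $h^0(2p)=1$. Hence so do some $g-1$ simple zeros, so does $p$ with some $g-2$ simple zeros, and so does $2p$ with some $g-3$ simple zeros. By monodromy, ``some'' can be replaced by ``any''. In particular $p$ and any $g-3$ simple zeros determine $\xi$ among the differentials with a double zero at $p$. Also, any $g-2$ simple zeros determine a pencil with no base point at $p$, and only finitely many members of this pencil have a double zero near $p$. For fixed $C$, the point $\xi\in P$ moves in dimension $g-2$. So in both cases the $g-2$ chosen zeros are general points.
\end{proof}

The statement is also clear for a general abelian differential in genus $1$ or $2$.

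Now let $C$ be a smooth curve of genus $h\geq1$, let $B$ be an effective divisor, and let $q$ be a point outside $B$. Put $u=h-\deg B$. We call $(C,B,q)$ \emph{ordinary} if
\[
h^0(K-B-uq)=0\quad\text{when }u\geq0,\qquad\quad h^0\big(K-B+(1-u)q\big)=0\quad\text{when }u<0.
\]

\begin{lemma}\label{lem:sides}
Take a general point of $\Delta_i$ with $i\geq1$. Let $C$ be either component, $h$ its genus, $q$ the node, and $Z$ the divisor of $\xi$ on $C\setminus\{q\}$. Let $B$ be an effective divisor supported on $Z$.
\begin{enumerate}
\item If $k=1$, then $(C,B,q)$ is ordinary unless $u\leq0$ and $B\leq Z$. In that case $H^0(K-B+(2-u)q)$ is spanned by $\xi|_C$.
\item If $k\geq2$, then $(C,B,q)$ is ordinary unless $h=1$ and $B$ is a positive multiple of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $Z$ is general in $|K|$, and $q$ is a general point independent of $Z$. Outside the exceptional case, Lemma \ref{lem:general} gives $h^0(K-B)=u$ if $u\geq0$, and $h^0(B)=1-u$ if $u<0$. In the exceptional case it gives $h^0(B)=2-u$. In each case, subtract as many copies of $q$ as there are sections, and apply Riemann--Roch.

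(2) Here $Z$ is general in $|k(K+q)|$. Suppose $h=1$, and take $q$ as the origin. Ordinarity can fail only if $u<0$ and $\sum b_jz_j=0$, where $B=\sum b_jz_j$. This relation holds identically on $\{z_1+\dots+z_k=0\}$ only if the $b_j$ are equal.

Suppose $h\geq2$. Then $k(K+q)$ is very ample, so by uniform position the ordered members of its linear system form an irreducible variety. By semicontinuity it is enough to obtain the required vanishing for one ordered member. Since $\dim|kK|\geq h$, we can choose $Z'\in|kK|$ through $h$ general points, then choose $q$ general, and take $Z'+kq$. Order it so that the $h$ general points carry the $h$ largest weights.

If $u\geq0$, then $B$ is supported on these general points and we are done. Otherwise $B$ is the sum of a multiple of $q$ and a divisor $B'$ on $Z'$ with $h^0(K-B')=0$. Then $K-B+(1-u)q=K-B'+mq$ with $m=h^0(B')$. This divisor has degree $h-1$, so it has $h^0(B'-mq)=0$ sections.
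\end{proof}

\section{The class of $D_\ba$}

In this section we prove Theorem \ref{thm:main}. By Lemma \ref{lem:general}, $\Theta_\bb$ is generically nonzero. We regard it as a rational section of a line bundle on $Y$ of class
\begin{equation}\label{eq:bundle}
-\lambda+\sum_j\binom{b_j+1}{2}\omega_j.
\end{equation}

Let $\Delta$ be $P$ or a boundary divisor. Take a disc with parameter $t$, transverse to $\Delta$ at a general point. The zeros are holomorphic functions of $s=\sqrt t$, and after numbering them we obtain $\ord_t\Theta_\bb\in\frac12\mathbb Z$. Over a general point of $\Delta$, the space $Y$ is smooth and $\Theta_\bb$ is a unit times a power of a local equation of $\rho^{-1}(\Delta)_{\mathrm{red}}$. Therefore \emph{the order does not change when the disc is perturbed}.

\begin{lemma}\label{lem:easy}
Along $\Delta_0$ we have $\ord_t\Theta_\bb=0$. Along $P$, if $z_1$ and $z_2$ are the colliding zeros, then $\ord_t\Theta_\bb=b_1b_2/2$. The only exception is $k=1$, $\ba=(2,1^{g-2})$, $\{b_1,b_2\}=\{2,0\}$, where the order is $1/2$.
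\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:general}. Along $P$, the difference $z_1-z_2$ has order $1/2$. The divisors $B$ form a flat family over the $s$-disc. By the confluent Vandermonde formula, the map $\mathcal O_B\to\bigoplus_j\mathcal O_{b_jz_j}$ has determinant $(z_1-z_2)^{b_1b_2}$ up to a unit. By Lemma \ref{lem:general}, the map $H^0(K)\to H^0(K|_B)$ is invertible at $s=0$ unless $k=1$ and $B\leq Z$ there. Since $\ba\neq(1^g)$, this is the stated exception.

In the exceptional case the $g-1$ points in the support of $B$ cut $H^0(K)$ down to $\C\xi$, even at $s=0$. So $\Theta_\bb$ is a unit times the derivative of $\xi$ at the point of weight $2$. This derivative is a unit times $z_1-z_2$.
\end{proof}

Now fix a general point $(C_1\cup C_2,\xi)$ of $\Delta_i$, $i\geq1$, where $C_l$ has genus $g_l$ and the node is $q_1\sim q_2$. Choose coordinates $x$ at $q_1$ and $y$ at $q_2$, and smooth the node by the plumbing $xy=t$. The resulting family $\calS$ has smooth total space, is a product away from the node, and is transverse to $\Delta_i$. Near the node, $C_1=\{y=0\}$ and $\omega$ is generated by $dy/y$. On the neck we use the coordinate $w$ defined by
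\[
t=s^2,\qquad x=s/w,\qquad y=sw.
\]

Let $V=H^0(\calS,\omega)$, a free $\C\{t\}$-module of rank $g$. For $j\geq1$, we say that $\tau\in V$ has \emph{type $j$} if near the node $\tau=y^jf(x,y)\,dy/y$ with $f(0,0)=1$. Such a section restricts to a differential on $C_2$ of order $j-1$ at $q_2$, while $t^{-j}\tau$ restricts to a differential on $C_1$ with a pole of order $j+1$ at $q_1$. \emph{Type $-j$} is defined in the same way with $x^j$ in place of $y^j$. For either sign of $j$, a section of type $j$ has the following form on the neck:
\begin{equation}\label{eq:neck}
s^{|j|}\big(w^j+s\,\phi_j(w)+O(s^2)\big)\frac{dw}{w}.
\end{equation}

\begin{lemma}\label{lem:basis}
For $l=1,2$, let $F_l$ be a sum of sections of $\calS$ through $C_l\setminus\{q_l\}$. Assume that $u=g_1-\deg F_1$ and $v=g_2-\deg F_2$ are nonnegative, and that both $(C_l,F_l,q_l)$ are ordinary. Then $V\to H^0(\omega|_{F_1+F_2})$ is surjective. Its kernel has a basis $\{\tau_j: -u\leq j\leq v,\ j\neq0\}$, with $\tau_j$ of type $j$.
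\end{lemma}

\begin{proof}
Surjectivity holds on the central fiber, so the kernel is a direct summand of rank $u+v$. For $1\leq j\leq v$, the bundle $\omega(-jC_1-F_1-F_2)$ restricts to
\[
K_{C_1}+(j+1)q_1-F_1\qquad\text{and}\qquad K_{C_2}-(j-1)q_2-F_2 .
\]
These have $u+j$ and $v-j+1$ sections, and neither has a base point at the node. So the central fiber has $u+v$ sections, as does the general fiber, and all of them extend. Extending one that is nonzero at the node gives $\tau_j$. Negative $j$ are symmetric. The restrictions of the $\tau_j$ to the central fiber are independent, so they form a basis.
\end{proof}

Extend $\xi$ to a section of $\omega^{\otimes k}$ on $\calS$. The zeros that stay away from the node are sections of $\calS$. Give those on $C_1$ the weights $\bb'$ and those on $C_2$ the weights $\bb''$, and call the resulting divisors $B_1$ and $B_2$. Then $u=g_1-\deg B_1$, $v=g_2-\deg B_2$ and $u+v=\alpha+\beta$.

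If $k=1$, two more zeros lie on the neck. Choose $x$ and $y$ so that $\xi|_{C_1}=dx$ and $\xi|_{C_2}=dy$. Then $\xi=(y-x+\cdots)\,dy/y$ with no quadratic terms; the coefficient of $xy$ vanishes because the vanishing cycle has period zero. We will perturb $\xi$ to $\xi+\nu\tau$, where $\tau$ has type $2$ and $\nu$ is a small constant. Modulo $s^2$,
\begin{equation}\label{eq:xi}
s^{-1}(\xi+\nu\tau)\equiv(w^2-1+\nu sw^3)\frac{dw}{w^2}\equiv(w^2+\nu sw-1)(1+\nu sw)\frac{dw}{w^2}.
\end{equation}
So the two zeros are $w_{1},w_2=\pm1-\nu s/2+O(s^2)$. Give them the weights $\alpha,\beta$ and put
\[
Q(w)=(w-w_1)^\alpha(w-w_2)^\beta .
\]
If $k\geq2$, put $Q=1$.

Up to a unit, $\Theta_\bb$ is the determinant of the following matrix. Its rows correspond to a basis of $V$. Its columns are the Taylor coefficients along $B_1$, along $B_2$, and along $\{Q=0\}$. The last $\alpha+\beta$ columns, the \emph{neck columns}, are computed in the coordinate $w$, because $dw=w\,dy/y$ generates $\omega$ at $w_1$ and $w_2$. Any $\alpha+\beta$ consecutive powers of $w$ form a basis modulo $Q$, so their neck determinant is a unit.

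\begin{prop}\label{prop:order}
Along $\Delta_i$, $i\geq1$, we have $\ord_s\Theta_\bb=T(u)+T(v)+\varepsilon$. Equivalently, $\ord_t\Theta_\bb=m_i(\bb)$.
\end{prop}

\begin{proof}
We may exchange the two components when convenient. We write $[w^j]F$ for the coefficient of $w^j$ in $F$.

\medskip
\noindent\textit{Case 1: both components are ordinary and $u,v\geq0$.}
Apply Lemma \ref{lem:basis} to $B_1,B_2$. Up to a unit, $\Theta_\bb$ is the neck determinant of the $\tau_j$. After multiplication by $w^u$, their leading terms are $1,w,\dots,w^{u+v}$ with $w^u$ omitted. The only relation among $1,w,\dots,w^{u+v}$ modulo $Q$ is $Q$ itself. By Cramer's rule we get, up to a unit,
\begin{equation}\label{eq:case1}
\Theta_\bb=s^{T(u)+T(v)}\big(U\cdot[w^u]Q+\gamma s+O(s^2)\big).
\end{equation}
Here $U$ is a unit depending only on $w_1,w_2$, and the constant $\gamma$ depends only on the functions $\phi_j$ in \eqref{eq:neck}. Write $(w-1)^\alpha(w+1)^\beta=\sum_j A_jw^j$. If $A_u\neq0$, the order is $T(u)+T(v)$. This includes the cases $u=0$ and $v=0$.

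Suppose $A_u=0$, so that we are in case (a). Then $A_{u+1}\neq0$. Otherwise the recurrence
\[
(j+1)A_{j+1}+(\alpha-\beta)A_j+(\alpha+\beta-j+1)A_{j-1}=0
\]
would force the leading coefficient $A_{\alpha+\beta}$ to vanish.

We claim that $\deg(B_l)_{\mathrm{red}}\leq g_l-2$ for some $l$. If not, then $B_1$ and $B_2$ are reduced and $u=v=1$. Then $A_1=0$ gives $\alpha=\beta=1$, so $\ba=(1^g)$, which is excluded. Say $l=2$. Lemma \ref{lem:basis}, applied to the reduced divisors, gives a section $\tau$ of type $2$ vanishing on the supports of $B_1$ and $B_2$. Replacing $\xi$ by $\xi+\nu\tau$ changes none of $B_1$, $B_2$, $\gamma$ and $U|_{s=0}$. By \eqref{eq:xi},
\[
[w^u]Q=\tfrac12(u+1)A_{u+1}\,\nu s+O(s^2).
\]
So the coefficient of $s$ inside the parentheses of \eqref{eq:case1} is a nonconstant affine function of $\nu$. It is nonzero for some small $\nu$, and the order is $T(u)+T(v)+1$.

\medskip
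In the remaining cases we may assume that $r:=-u\geq0$. Then $v=r+\alpha+\beta\geq0$, and $(C_2,B_2,q_2)$ is ordinary. Indeed, by Lemma \ref{lem:sides}, both components can fail to be ordinary only if $k=1$ and $\ba=(1^g)$, or if $g=2$. Apply Lemma \ref{lem:basis} to $(0,B_2)$ and to $(0,0)$. This gives a basis
\[
\{\tau_j:-g_1\leq j\leq g_2,\ j\neq0\}
\]
of $V$, where $\tau_j$ has type $j$ and vanishes on $B_2$ for $j\leq v$. The determinant of $\tau_{v+1},\dots,\tau_{g_2}$ on $B_2$ is a unit.

\medskip
\noindent\textit{Case 2: both components are ordinary and $r>0$.}
The sections $\tau_l$ for $l<0$ and $t^{-l}\tau_l$ for $1\leq l\leq r$ restrict to a basis of $H^0(K_{C_1}+(r+1)q_1)$. By ordinarity, their determinant on $B_1$ is a unit. So for $r<j\leq v$ there are $c_{jl}\in\C\{t\}$ such that
\begin{equation}\label{eq:elim}
\tau_j'=\tau_j-\sum_{l=1}^{r}c_{jl}\,t^{j-l}\tau_l-t^j\sum_{l<0}c_{jl}\,\tau_l
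\end{equation}
vanishes on $B_1$. The subtracted terms are $O(s^{j+1})$ on the neck, so $\tau_j'$ still has the form \eqref{eq:neck}. Thus $\Theta_\bb$ is a unit times $t^{T(r)}$ times the neck determinant of $\tau'_{r+1},\dots,\tau'_v$. The leading terms are consecutive powers of $w$. So the order is $2T(r)+T(v)-T(r)=T(u)+T(v)$.

\medskip
\noindent\textit{Case 3: $k=1$ and $C_1$ is not ordinary.}
This is case (b). The divisor $B_1$ is reduced, so $\xi$ vanishes on it. Some weight outside $B_1$ is at least $2$, so $r+2\leq g_2$. Replace the basis element $\tau_{-1}$ by $\xi$.

The sections $\tau_l$ for $l\leq-2$ and $t^{-l}\tau_l$ for $1\leq l\leq r+1$ restrict to a basis of a complement to $\xi|_{C_1}$ in $H^0(K_{C_1}+(r+2)q_1)$. By Lemma \ref{lem:sides}, their determinant on $B_1$ is a unit. Eliminating with these sections as in \eqref{eq:elim}, we obtain $\tau'_j$ for $r+2\leq j\leq g_2$. Each $\tau'_j$ vanishes on $B_1$, has the form \eqref{eq:neck}, and equals $\tau_j$ modulo $t$. Up to a unit,
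\[
\Theta_\bb=t^{T(r+1)}\,\Theta',
\]
where $\Theta'$ is the determinant of $\xi,\tau'_{r+2},\dots,\tau'_{g_2}$ on the neck and on $B_2$. We expand $\Theta'$ along its $v-r$ neck columns.

First suppose that $\alpha,\beta\leq1$. Then $\xi$ is zero in the neck columns. The term of lowest possible order uses $\tau'_{r+2},\dots,\tau'_{v+1}$ on the neck, and that minor has order $T(v+1)-T(r+1)$. At $t=0$, the complementary minor is the determinant of
\[
\C\,\xi|_{C_2}\oplus H^0\big(K_{C_2}-(v+1)q_2\big)\longrightarrow H^0(K_{C_2}|_{B_2}).
\]
Since $\ba\neq(1^g)$, the divisor $B_2$ is not reduced. So $\C\,\xi|_{C_2}+H^0(K_{C_2}-B_2)$ has dimension $v+1$. No nonzero element of this space vanishes to order $v+1$ at the general point $q_2$, so the displayed map is injective. The order of $\Theta_\bb$ is therefore
\[
T(r+1)+T(v+1)=T(u)+T(v)+v-u+2.
\]

Now suppose that $\max(\alpha,\beta)\geq2$. Then $v\geq r+2$, and $\tau'_{r+2},\dots,\tau'_v$ vanish on $B_2$. Every nonzero term of the expansion uses these rows on the neck, together with one more. The row $\xi$ is divisible by $s$ on the neck, and its complementary minor is a unit. The rows $\tau'_j$ with $j>v$ are divisible by $s^3$ on the neck. Consider the functional
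\[
\ell(\phi)=\big(\Res_{w_1}+\Res_{w_2}\big)\frac{\phi}{w^{r+1}Q(w)},
\]
which depends only on the restriction of $\phi$ to $\{Q=0\}$. By the residue theorem, $\ell(w^j\,dw/w)$ is $0$ for $r+2\leq j\leq v$ and is $1$ for $j=v+1$. Hence, up to a unit,
\begin{equation}\label{eq:case3}
\Theta_\bb=s^{T(r+1)+T(v)+1}\big(U\cdot\ell(s^{-1}\xi)+\gamma s+O(s^2)\big).
\end{equation}
Again $U$ is a unit depending only on $w_1,w_2$, and $\gamma$ depends only on the functions $\phi_j$ of $\tau'_{r+2},\dots,\tau'_v$. The exponent equals $T(u)+T(v)+2-u$.

We evaluate $\ell$ on \eqref{eq:xi} by taking the residue at $0$; there is none at infinity because $v\geq2$. At $s=0$ this gives
\[
\ell(s^{-1}\xi)=\pm[w^{r+2}]\,(1-w)^{1-\alpha}(1+w)^{1-\beta}.
\]
By the symmetry $w\mapsto-w$, assume $\alpha\geq\beta$. If $\beta=0$, all coefficients of this series are positive. The same holds if $\alpha>\beta\geq1$, since the series is $(1-w^2)^{1-\beta}(1-w)^{\beta-\alpha}$. If $\alpha=\beta$, the coefficient vanishes exactly when $r$ is odd.

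In this last situation replace $\xi$ by $\xi+\nu\tau_2$. This does not change $B_2$, and it does not change $B_1$ at $t=0$. So the $\tau_j$, the values $c_{jl}(0)$, and hence $\gamma$ are unchanged. Modulo $s^2$, equation \eqref{eq:xi} gives
\begin{align*}
\pm\ell\big(s^{-1}(\xi+\nu\tau_2)\big)&\equiv[w^{r+2}]\,(1-\nu sw-w^2)^{1-\alpha}(1+\nu sw)\\
&\equiv\nu s\,[w^{r+1}]\Big((\alpha-1)(1-w^2)^{-\alpha}+(1-w^2)^{1-\alpha}\Big).
\end{align*}
The last coefficient is positive, since $r+1$ is even. As in Case 1, the order exceeds the exponent in \eqref{eq:case3} by exactly one.

\medskip
\noindent\textit{Case 4: $k\geq2$ and $C_1$ is not ordinary.}
This is case (c). Here $C_1$ is elliptic with origin $q_1$, and $B_1=b(z_1+\dots+z_k)$, so $r=bk-1\geq1$. Up to a unit,
\[
\Theta_\bb=t^{T(r)}\,\Phi\big(t,z_1(t),\dots,z_k(t)\big),
\]
where $\Phi(t,z_1,\dots,z_k)$ is the determinant of $\tau_{-1},t^{-1}\tau_1,\dots,t^{-r}\tau_r$ on $b\sum z_j$. At $t=0$ these sections form a basis of $H^0(K_{C_1}+bk\,q_1)$.

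The formula of Frobenius and Stickelberger \cite{FS} states that the determinant of a basis of $H^0(\mathcal O(dq_1))$ at $x_1,\dots,x_d$ is a nonzero constant times
\[
\sigma(x_1+\dots+x_d)\prod_{j<l}\sigma(x_j-x_l)\prod_j\sigma(x_j)^{-d},
\]
where $\sigma$ is the Weierstrass sigma function. Let the points collide in groups of $b$. We find that, near our configuration, $\Phi(0,z_1,\dots,z_k)$ is a unit times a local equation of $\{\sum z_j=0\}$. So $\ord_t\Theta_\bb>T(r)$. To get $\ord_t\Theta_\bb=T(r)+1$, it suffices to change the derivative of $\sum z_j(t)$ at $t=0$ without changing $B_2$ or the points $z_j(0)$.

The bundle $\omega^{\otimes k}(-C_1-B_2)$ has degree $k+1$ on $C_1$, and degree at least $3g_2-2\geq2g_2$ on $C_2$. So on the central fiber it has no $H^1$ and no base point at the node. Let $\tau$ be a section on $\calS$ that is nonzero at the node. Write $\xi|_{C_1}=f\,dz^k$ and $(t^{-1}\tau)|_{C_1}=f_1\,dz^k$. The elliptic functions $f$ and $f_1$ have poles of orders $k$ and $k+1$ at $q_1$. Replacing $\xi$ by $\xi+\nu\tau$ changes the derivative of $\sum z_j(t)$ by
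\[
-\nu\sum_j\frac{f_1(z_j)}{f'(z_j)}=\nu\Res_{q_1}\frac{f_1}{f}\,dz ,
\]
which is nonzero for $\nu\neq0$. Hence $\ord_s\Theta_\bb=T(u)+T(v)+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Add the divisors of the $\Theta_\bb$ on $Y$, for $\bb\in\calR$, and apply $\frac1{N!}\rho_*$. By Lemma \ref{lem:easy} and Proposition \ref{prop:order}, the result is
\[
D_\ba+\frac{|\calR|\,c}{N(N-1)}\,P+\sum_{i\geq1}\Big(\sum_{\bb\in\calR}m_i(\bb)\Big)\Delta_i .
\]
The extra term $g-1$ in $c$ counts the zeros of weight $0$ that can collide with the zero of weight $2$. The class of this divisor is given by \eqref{eq:bundle} and \eqref{eq:push}, and the formula follows.

Now assume that $g\geq5$, and that $k\geq2$ or $2n<g$. Let $W_\ba\subset\M_{g,n}$ be the divisor of the determinant of $H^0(K)\to H^0(K|_{\sum a_jz_j})$. It is covered by the images of strata of abelian differentials with numbered zeros. Only the stratum $(a_1,\dots,a_n,1^{g-2})$ has large enough dimension to dominate a component. This stratum is connected by \cite{KoZo}, and remains so when the zeros are numbered. So $W_\ba$ is irreducible. The group $\Pic(\M_{g,n})$ is free on $\lambda,\psi_1,\dots,\psi_n$ \cite{AC}, and the class $-\lambda+\sum\binom{a_j+1}{2}\psi_j$ is primitive. So $W_\ba$ is also reduced.

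The uniform position argument of Lemma \ref{lem:general} applies on every smooth nonhyperelliptic curve. Hence every component of $D_\ba$ dominates $\M_g$, and we may assume that $C$ is general. Then for all distinct $z_1,\dots,z_n$, the system $|kK-\sum z_j|$ is base point free and birational, of constant dimension at least $n$. For $k\geq2$ this holds because its degree is at least $2g+1$. For $k=1$, the gonality of $C$ is at least $(g+2)/2>n+1$, so the system is base point free of dimension $g-1-n$. If it were not birational, it would define a map of degree at least $4$ onto a rational curve, since $C$ covers no curve of lower positive genus. This is impossible because $4(g-1-n)>2g-2-n$.

So the triples $(C,(z_j),\xi)$ with $\xi(z_j)=0$ form a projective bundle over an open subset of $\M_{g,n}$, and the preimage of $W_\ba$ is reduced and irreducible. Thus $D_\ba$ is irreducible. Its multiplicity is the number of special divisors of type $\ba$ supported on the zeros of a general $\xi$ in this preimage.

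Suppose $B'\neq\sum a_jz_j$ is such a divisor. If it is supported on $z_1,\dots,z_n$, then $W_\ba$ equals the divisor of a different rearrangement of $\ba$, which their classes rule out. Otherwise the remaining points of $B'$ are general by uniform position. Then the part of $B'$ supported on the $z_j$ has degree less than $g$ and moves in a pencil. But by Riemann--Hurwitz, curves carrying a function of degree at most $g-1$ with $n'$ marked poles depend on at most $3g-5+n'$ parameters. This is a condition of codimension at least two, so it fails at a general point of $W_\ba$. Hence $D_\ba$ is reduced.
\end{proof}

We now compare the formula with the known case and with some classical geometry.

\begin{example}
Let $\ba=(g)$. Then $|\calR|=N$, $c=0$, $\varepsilon=0$, and
\[
\sum_\bb m_i(\bb)=k\big((2i-1)T(g-i)+(2g-2i-1)T(i)\big).
\]
We obtain the class in \cite{Gh,GT}:
\[
[D_{(g)}]=-(g^3-g)\eta+k\Big((6g^2+4g+2)\lambda-\binom{g+1}{2}\delta_0-\sum_{i\geq1}(g+3)i(g-i)\delta_i\Big).
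\]
\end{example}

\begin{example}
Let $g=3$, $k=1$ and $\ba=(2,1)$. Here $|\calR|=12$, $c=4$ and $\sum_\bb m_1(\bb)=12$, so
\[
[D_{(2,1)}]=4(9\lambda-\delta_0-3\delta_1).
\]
On the principal stratum, $2z_1+z_2$ is special exactly when $C$ is hyperelliptic and $z_1,z_2$ are conjugate. There are four such ordered pairs, and $9\lambda-\delta_0-3\delta_1$ is the class of the hyperelliptic divisor \cite{HM}.
\end{example}

\begin{example}
Let $g=4$, $k=1$ and $\ba=(2,1,1)$. Here $|\calR|=60$ and $c=8$, and the sums of $m_1$ and $m_2$ are $58$ and $76$. So
\[
[D_{(2,1,1)}]=6(-2\eta+26\lambda-3\delta_0-10\delta_1-13\delta_2).
\]
The support consists of the planes tangent to the quadric containing the canonical curve. Such a plane section splits into two collinear triples and carries six special divisors, which explains the factor $6$. Without $\varepsilon$, the coefficients of $\delta_1$ and $\delta_2$ would be $-58$ and $-70$, and neither is divisible by $6$.

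Similarly, for $g=3$ and $k=2$ we get $[D_{(1,1,1)}]=8(-3\eta+29\lambda-3\delta_0-7\delta_1)$. The support consists of the reducible conics, each of which cuts eight collinear triples on the plane quartic. Here divisibility by $8$ depends on case (c).
\end{example}

\section{The class of $D_E$}

\begin{proof}[Proof of Theorem \ref{thm:BN}]
The Brill--Noether loci in the statement contain no flag curve by \cite[Theorem 1.1]{EH}. Each tail, smooth or nodal, forces a limit linear series to have a cusp on the rational part. The Pl\"ucker formula then shows that the adjusted Brill--Noether number is nonnegative.

The map $\varphi\colon Y\dashrightarrow\ov{\M}_{g,N}$ is defined in codimension one. Let $F\subset Y$ be a prime divisor lying over $\Delta$, where $\Delta$ is $P$ or some $\Delta_i$. We claim that $\varphi(F)\not\subset E$.

Let $C_0\in\ov{\M}_g$ be an unpointed flag curve, and let $\xi_0$ be a stable abelian differential that is nonzero on every tail. All zeros of $\xi_0^k$ lie on the rational part of $C_0$. So any limit of numbered zeros over $(C_0,\xi_0^k)$ is a flag curve in $\ov{\M}_{g,N}$. The closure of the image of $F$ in $X\times\ov{\M}_{g,N}$ surjects onto $\Delta$. Thus it suffices to find one point $(C_0,\xi_0^k)$ in $\Delta$.

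For $\Delta_i$, choose any flag curve in the corresponding boundary divisor of $\ov{\M}_g$. For $P$, attach elliptic tails to $\P^1$ at the poles of $d\big(1/(w^g-1)\big)$. This differential has $g$ double poles without residues and two zeros of order $g-1$. By \cite[Theorem 1.3]{BCGGM}, the resulting $(C_0,\xi_0)$ is a limit of abelian differentials with two zeros of order $g-1\geq2$. Their $k$-th powers lie in $P$. This proves the claim.

It follows that $D_E=\rho_*\varphi^*E$, and it remains to apply $\frac1{N!}\rho_*\varphi^*$ to the generators. The classes $\lambda$ and $\delta_0$ are preserved. Along $P$, the stable pointed curve has a rational tail with two markings, whose node has parameter $\sqrt t$. So $\delta_{0;\{j,l\}}$ goes to $[P]/(N(N-1))$, and $\delta_{0;S}$ goes to zero for $|S|>2$. The image of $\psi_j=\omega_j+\sum_{S\ni j}\delta_{0;S}$ now follows from \eqref{eq:push}.

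Along $\Delta_i$ with $k\geq2$, there is one node, with parameter $t$, and the genus $i$ side has $k(2i-1)$ markings. For $k=1$, the neck becomes a rational bridge. There are then two nodes, each with parameter $\sqrt t$, whose genus $i$ sides have $2i-2$ and $2i$ markings. Averaging over the numberings gives the coefficients $\bar e_i$.
\end{proof}

\section{The non-extremality of $P$ in genus two}

\begin{proof}[Proof of Theorem \ref{thm:big}]
Since $\omega^{\otimes k}$ is relatively base point free, $\calZ$ is a projective bundle over $\ov{\M}_{2,1}$, and so it is irreducible. The hyperelliptic involution $\iota$ acts on the universal curve over $X$ and preserves the class of $\calZ$. For $k\geq3$ the system $|kK|$ is very ample on a smooth curve of genus two, so $\iota\calZ\neq\calZ$. Therefore $\calZ$ is not rigid.

Let $\zeta$ be the tautological section defining $\calZ$. The section $\zeta-(-1)^k\iota^*\zeta$ is nonzero. It vanishes along the Weierstrass divisor $W$, because $\iota$ acts by $-1$ on the cotangent line at a Weierstrass point. So $[\calZ]-[W]$ is effective. The class $[W]$ is nonzero and has no $\eta$ term, so it is not proportional to $[\calZ]$. Therefore $\calZ$ is not extremal.

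Finally, $\calZ$ and $\iota\calZ$ meet properly, so the class
\[
R:=\pi_*\big([\calZ]\cdot[\iota\calZ]\big)=k^2\kappa-4k\eta
\]
is effective. The class $\kappa$ is ample on $\ov{\M}_2$, and $-\eta$ is relatively ample. So $R+m\kappa$ is ample for $m\gg0$. By \eqref{eq:P},
\[
2k[P]=(2k+1)R+k^2\kappa=\frac{k^2}{m}(R+m\kappa)+\Big(2k+1-\frac{k^2}{m}\Big)R .
\]
For large $m$ this is the sum of an ample class and an effective class, so $P$ is big.
\end{proof}

\end{document}
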